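\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\avint}{\mathop{\mathrm{Avg}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof that BMO preservation implies quasiconformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wen and Zhou recently showed that a homeomorphism of $\R^n$, $n\ge2$, which
acts boundedly on BMO by composition is quasiconformal up to a reflection.
We give a short, self-contained proof by comparing medians on adjacent cubes.
\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):}
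Primary 30C65; Secondary 42B35, 46E35.

\section{Introduction}

Fix $n\ge2$. For a measurable set $E\subset\R^n$ of finite positive measure,
$u_E=\avint_Eu$ stands for the mean value of $u$ over $E$. A locally
integrable function $u$ belongs to BMO if
\[
[u]_{\BMO}=\sup_B\avint_B|u-u_B|
\]
is finite, $B$ ranging over all balls. A homeomorphism $f$ of $\R^n$ is
$K$-quasiconformal if it lies in $W^{1,n}_\loc$ and the operator norm of its
derivative satisfies $|Df|^n\le K\det Df$ almost everywhere.

By a theorem of Reimann \cite{Reimann} from 1974, each $K$-quasiconformal $f$
satisfies
\begin{equation}\label{hyp}
[u\circ f]_{\BMO}\le A[u]_{\BMO}\qquad\text{for all }u\in\BMO,
\end{equation}
with $A=A(n,K)$. (We shall apply \eqref{hyp} only to Borel functions that are
finite at every point.) Reimann obtained a converse under additional
differentiability hypotheses, and Astala \cite{Astala} obtained one under a
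version of \eqref{hyp} localized to subdomains. Gotoh \cite{Gotoh} described
the maps satisfying \eqref{hyp} by an inequality for the densities of pairs of
sets; see also \cite{KKMS}. Korte, Marola and Saari \cite{KMS} used that
inequality to give a geometric proof of Reimann's converse, again assuming
differentiability. The converse with no additional hypothesis was established
by Wen and Zhou \cite{WZ}.

The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Wen--Zhou]\label{main}
Suppose that $n\ge2$ and that \eqref{hyp} holds for a homeomorphism
$f:\R^n\to\R^n$ and a constant $A\ge1$. Then either $f$ or its composition with
a reflection is $K$-quasiconformal, where $K\le e^{c(n)A}$.
\end{theorem}

We apply \eqref{hyp} to one kind of test function, the logarithm of the
maximal function of a set; see Lemma~\ref{test}. This shows that the medians
$m_Q$, $m_{Q'}$ of a coordinate of $f$ on two adjacent cubes obey
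\[
|m_Q-m_{Q'}|^n\le C\big(|f(Q)|+|f(Q')|\big);
\]
see Lemma~\ref{median}. Now sum over a fine grid in a ball $U$. The left-hand
sides add up to the $n$-energy of a difference quotient. The right-hand sides
add up to at most $2C|f(U)|$, because $f$ is injective. In the limit we get
$f\in W^{1,n}_\loc$ together with
\[
\int_U|Df|^n\le K|f(U)|;
\]
see Lemma~\ref{energy}. Since $|f(U)|=\pm\int_U\det Df$, this is already the
distortion inequality.

The proof in \cite{WZ} starts from Gotoh's theorem, which in turn rests on a
construction of Uchiyama \cite{Uchiyama} and the John--Nirenberg inequality.
It reaches $W^{1,p}_\loc$, $p<n$, by chaining over all scales and using
Haj\l asz's characterization of Sobolev spaces, and then $W^{1,n}_\loc$ by
approximate differentiation. The distortion is bounded afterwards, by a
blow-up with a further family of test functions. None of these steps is needed
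here. Beyond basic real analysis, we use only the Hardy--Littlewood weak type
inequality and textbook properties of the Brouwer degree.

\medskip
{\bf Acknowledgment.} The idea of bounding the spread of the quantiles of $f$
on a ball $B$ by $|f(B)|^{1/n}$, and of extracting Sobolev regularity from this
bound, comes from \cite[Lemmas 3--6]{WZ}, whose authors credit OpenAI with the
key idea. Our Lemma~\ref{median} is a variant of their bound, with a direct
proof. A comparison of distances with image volume appears earlier, for
differentiable maps, in \cite[Lemma 3.3]{KMS}. The BMO estimate in
Lemma~\ref{test} is due to Coifman and Rochberg \cite{CR}, and its proof is
included for completeness. Approximation by medians is a known device, see for
instance \cite{HKT}, and the degree computation at the end is classical. Our
contribution is to replace Gotoh's theorem by the Coifman--Rochberg function,
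and to obtain regularity and distortion at once by summing at a single scale.

\section{Proof of Theorem \ref{main}}

Let $f=(f_1,\dots,f_n)$ and $A$ be as in Theorem~\ref{main}. All balls and
cubes are open, $\omega_n$ is the volume of the unit ball, and $3B$ is the ball
concentric with $B$ of three times the radius. For a measurable set $F$, put
\[
M_F(y)=\sup_{D\ni y}\frac{|F\cap D|}{|D|},
\]
the supremum being over balls $D$. This function is lower semicontinuous, and
the Hardy--Littlewood inequality \cite[Chapter 3, Theorem 1.1]{SS} states that
\begin{equation}\label{weak}
|\{M_F>t\}|\le 3^n|F|/t\qquad\text{for all }t>0.
\end{equation}

We begin with the test function.

\begin{lemma}\label{test}
Let $E\subset\R^n$ be nonempty, bounded and open, and let $u=-\log M_E$. Then
$0\le u<\infty$ everywhere, $u=0$ on $E$, $[u]_{\BMO}\le c_n:=2+2n\log9$, and
\begin{equation}\label{growth}
\dist(y,E)^n\le 2^n\omega_n^{-1}|E|\,e^{u(y)}\qquad\text{for all }y\in\R^n.
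\end{equation}
\end{lemma}

\begin{proof}
We have $0<M_E\le1$, and $M_E=1$ on $E$ because $E$ is open. A ball which
contains $y$ and meets $E$ has radius at least $\frac12\dist(y,E)$. This gives
\eqref{growth}.

To bound the seminorm, fix a ball $B$ and set $a=\inf_BM_E$. Then
\begin{equation}\label{big}
|E\cap B'|\le a|B'|\qquad\text{for every ball }B'\supset B,
\end{equation}
and in particular $a>0$. Let $t>3^n$, and let $y\in B$ satisfy $M_E(y)>ta$.
Choose a ball $D\ni y$ with $|E\cap D|>ta|D|$. Then $|E\cap3D|>a|3D|$, so $3D$
does not contain $B$, by \eqref{big}. As $D$ meets $B$, it must be the smaller
of the two balls. Hence $D\subset3B$ and $M_{E\cap3B}(y)>ta$. By \eqref{weak}
and \eqref{big},
\[
|\{y\in B:M_E(y)>ta\}|\le\frac{3^n|E\cap3B|}{ta}\le\frac{9^n|B|}{t}.
\]
Taking $t=e^s$, we obtain
\[
\avint_B|u+\log a|=\avint_B\log\frac{M_E}{a}
\le\int_0^\infty\min\{1,9^ne^{-s}\}\,ds=1+n\log9.
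\]
The mean oscillation of $u$ on $B$ is at most twice the left-hand side.
\end{proof}

Fix $j\in\{1,\dots,n\}$. For every cube $Q$ choose a median $m_Q$ of $f_j$ on
$Q$, that is, a number such that each of the sets
\[
\{x\in Q:f_j(x)\le m_Q\},\qquad\{x\in Q:f_j(x)\ge m_Q\}
\]
has measure at least $|Q|/2$. The next lemma is the only place where
\eqref{hyp} is used.

\begin{lemma}\label{median}
If $Q$ and $Q'$ are disjoint cubes of the same size with a common face, then
\[
|m_Q-m_{Q'}|^n\le C_0\big(|f(Q)|+|f(Q')|\big),
\]
where $C_0=4^n\omega_n^{-1}e^L$ and $L=2\omega_nn^{n/2}c_nA$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $d=m_{Q'}-m_Q>0$. Let $r$ be the side length of
the cubes. The disjoint sets
\[
G=\{x\in Q:f_j(x)<m_Q+d/2\},\qquad H=\{x\in Q':f_j(x)\ge m_{Q'}\}
\]
have measure at least $r^n/2$ each, and both lie in a ball $B$ of radius
$\sqrt n\,r$. Apply Lemma~\ref{test} to the open set $E=f(G)\subset f(Q)$, and
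put $v=u\circ f$. Then $v=0$ on $G$, and $[v]_{\BMO}\le c_nA$ by \eqref{hyp}.
Therefore
\[
v_H=v_H-v_G\le|v_H-v_B|+|v_G-v_B|\le\frac2{r^n}\int_B|v-v_B|\le L.
\]
So there is a point $x\in H$ with $u(f(x))\le L$. Comparing $j$th coordinates
shows that $\dist(f(x),E)\ge d/2$. Now \eqref{growth} with $y=f(x)$ gives
$d^n\le C_0|f(Q)|$.
\end{proof}

Summing Lemma~\ref{median} over a grid yields the following.

\begin{lemma}\label{energy}
The map $f$ belongs to $W^{1,n}_\loc(\R^n,\R^n)$, and with $K=2n^{n+2}C_0$,
\[
\int_U|Df|^n\le K|f(U)|\qquad\text{for every ball }U.
\]
\end{lemma}

\begin{proof}
Fix $i,j\in\{1,\dots,n\}$, and let $e_i$ be the $i$th coordinate vector. For
$r>0$ consider the grid of cubes $Q=rk+(0,r)^n$, $k\in\mathbb Z^n$, and define
\[
h_r=\sum_Qm_Q\chi_Q,\qquad g_r(x)=\frac{h_r(x+re_i)-h_r(x)}r.
\]
Since $f_j$ is continuous and $\inf_Qf_j\le m_Q\le\sup_Qf_j$, we have
$h_r\to f_j$ in $L^\infty_\loc$ as $r\to0$. On a grid cube $Q$, with neighbor
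$Q'=Q+re_i$, the function $g_r$ is the constant $(m_{Q'}-m_Q)/r$. As
$|Q|=r^n$, Lemma~\ref{median} gives
\[
\int_Q|g_r|^n=|m_{Q'}-m_Q|^n\le C_0\big(|f(Q)|+|f(Q')|\big).
\]

Let $\varphi\in C_c^\infty(U)$. If $r$ is small, then $Q\cup Q'\subset U$ for
every grid cube $Q$ meeting $\supp\varphi$. Distinct grid cubes have disjoint
images, so summation over these $Q$ gives
\[
\int_{\supp\varphi}|g_r|^n\le2C_0|f(U)|.
\]
On the other hand,
\[
\int g_r\varphi=\int h_r(x)\,\frac{\varphi(x-re_i)-\varphi(x)}r\,dx
\longrightarrow-\int f_j\,\partial_i\varphi\qquad\text{as }r\to0.
\]
By H\"older's inequality,
\[
\Big|\int f_j\,\partial_i\varphi\Big|
\le\big(2C_0|f(U)|\big)^{1/n}\|\varphi\|_{L^{n/(n-1)}(U)}.
\]
Since $n\ge2$, the dual of $L^{n/(n-1)}(U)$ is $L^n(U)$. Thus the weak
derivative $\partial_if_j$ exists in $L^n(U)$, and
$\int_U|\partial_if_j|^n\le2C_0|f(U)|$. The lemma follows from
$|Df|^n\le n^n\sum_{i,j}|\partial_if_j|^n$.
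\end{proof}

It remains to express $|f(U)|$ through the Jacobian. We recall three standard
properties of the Brouwer degree; see \cite{FG}. Here $U$ is any ball.
\begin{itemize}
\item[(a)] A homeomorphism $f$ of $\R^n$ has an orientation
$\sigma\in\{1,-1\}$, independent of $U$, such that $\deg(f,U,y)=\sigma$ for all
$y\in f(U)$.
\item[(b)] If $g$ is continuous and
$\sup_{\overline U}|g-f|<\dist(y,f(\partial U))$, then
$y\notin g(\partial U)$ and $\deg(g,U,y)=\deg(f,U,y)$.
\item[(c)] If $g$ is smooth near $\overline U$ and
$\psi\in C_c(\R^n\setminus g(\partial U))$, then
\[
\int_U(\psi\circ g)\det Dg=\int\psi(y)\deg(g,U,y)\,dy.
\]
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a ball $U$ and $\psi\in C_c(f(U))$. The support of $\psi$ is at positive
distance from $f(\partial U)$, and the mollifications $f^\varepsilon$ of $f$
converge to $f$ uniformly on $\overline U$. So (a)--(c) give, for small
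$\varepsilon$,
\[
\int_U(\psi\circ f^\varepsilon)\det Df^\varepsilon=\sigma\int\psi.
\]
By Lemma~\ref{energy}, $Df^\varepsilon\to Df$ in $L^n(U)$, and hence
$\det Df^\varepsilon\to\det Df$ in $L^1(U)$. The identity therefore holds with
$f$ in place of $f^\varepsilon$. Letting $\psi\ge0$ increase to $\chi_{f(U)}$,
we get $\int_U\det Df=\sigma|f(U)|$ by dominated convergence.

Lemma~\ref{energy} now reads
\[
\int_U|Df|^n\le K\int_U\sigma\det Df\qquad\text{for every ball }U.
\]
By Lebesgue's differentiation theorem, $|Df|^n\le K\sigma\det Df$ almost
everywhere. If $\sigma=1$, then $f$ is $K$-quasiconformal. If $\sigma=-1$, then
its composition with a reflection is. Finally,
$K=2n^{n+2}4^n\omega_n^{-1}e^L\le e^{c(n)A}$, since $A\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Astala}
K. Astala, A remark on quasi-conformal mappings and BMO-functions,
\emph{Michigan Math. J.} 30 (1983), 209--212.

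\bibitem{CR}
R. R. Coifman and R. Rochberg, Another characterization of BMO,
\emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.

\bibitem{FG}
I. Fonseca and W. Gangbo, \emph{Degree Theory in Analysis and Applications},
Oxford University Press, 1995.

\bibitem{Gotoh}
Y. Gotoh, On composition operators which preserve BMO,
\emph{Pacific J. Math.} 201 (2001), 289--307.

\bibitem{HKT}
T. Heikkinen, P. Koskela and H. Tuominen, Approximation and quasicontinuity of
Besov and Triebel--Lizorkin functions, arXiv:1505.05680.

\bibitem{KKMS}
J. Kinnunen, R. Korte, N. Marola and N. Shanmugalingam, A characterization of
BMO self-maps of a metric measure space, arXiv:1308.3933.

\bibitem{KMS}
R. Korte, N. Marola and O. Saari, Homeomorphisms of the Heisenberg group
preserving BMO, arXiv:1509.09265.

\bibitem{Reimann}
H. M. Reimann, Functions of bounded mean oscillation and quasiconformal
mappings, \emph{Comment. Math. Helv.} 49 (1974), 260--276.

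\bibitem{SS}
E. M. Stein and R. Shakarchi, \emph{Real Analysis}, Princeton University Press,
2005.

\bibitem{Uchiyama}
A. Uchiyama, The construction of certain BMO functions and the corona problem,
\emph{Pacific J. Math.} 99 (1982), 183--204.

\bibitem{WZ}
Y. Wen and Y. Zhou, BMO preservation and quasiconformality,
arXiv:2611.04451 (2026).

\end{thebibliography}

\end{document}
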